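\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{example}{Example}
\newcommand{\R}{\mathbb R}
\newcommand{\Rea}{\operatorname{Re}}
\newcommand{\dist}{\operatorname{dist}}

\title[Stable and unstable shock waves of the BBM equation]{Stable and unstable shock waves of the generalized BBM equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
It has been asserted that every solution of the dissipative BBM equation tends to the travelling shock with the same boundary values. We show that this is false. In every medium there is an unbounded region of boundary values whose shock is linearly unstable, and a generic smooth solution with these values does not approach the family of translates of the shock. In another, explicit region, containing monotone and oscillatory shocks, we prove convergence for bounded square integrable perturbations of any size, discontinuous ones included. Exponentially localized perturbations give exponential convergence to one fixed translate. This yields a superposition rule that determines the position of the resulting shock as well as its speed. The proofs use no numerical computation.
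\end{abstract}

\maketitle

\section*{Introduction}

Adding viscosity to the Benjamin--Bona--Mahony equation \cite{BBM} gives the generalized BBM (gBBM), or BBM--Burgers, equation
\begin{equation}\label{gbbm}
u_t+u_x+uu_x-\lambda u_{xxt}-\varepsilon u_{xx}=0,\qquad \lambda,\varepsilon>0 .
\end{equation}
For $H>h$ it has a travelling shock $T_{H,h}(x-Vt)$ with limits $H$ at $-\infty$ and $h$ at $+\infty$. Throughout,
\[
V=1+\frac{H+h}2,\qquad a=\frac{H-h}2,\qquad
\delta=\frac{\lambda Va}{\varepsilon^2},\qquad \mu=\frac{\lambda a^2}{\varepsilon^2}.
\]
Samokhin \cite[Theorem 1]{Sam} states that every solution with these boundary values, and with derivatives decaying at infinity, tends to $T_{H,h}$. He deduces a superposition rule for shocks. His argument treats the difference of two solutions as a solution, and so omits the exchange of energy between the shock and the perturbation.

The closest rigorous result is due to Li and Stanislavova \cite{LS}. Under two spectral hypotheses they prove that large $H^2$ perturbations with a finite weighted norm decay like $t^{-1/2}$, up to a time-dependent shift. They check the hypotheses numerically, on a region inside $|\delta|<4.1$ that meets the line $\delta=0$ in $\mu<5$. The method of energy with a shift comes from Kang and Vasseur \cite{KV} for the Burgers equation and from Barker, Bronski, Hur and Yang \cite{BBHY} for KdV--Burgers. For the latter equation, algebraic rates are given in \cite{SS} and analytic coercivity estimates in \cite{CEKS,CES}; the paper \cite{CES} also proves convergence in $L^2$. As to instability, Pego, Smereka and Weinstein \cite{PSW} observed it numerically for KdV--Burgers shocks with high power nonlinearities. Kalisch and Nguyen \cite{KN} proved it for slow negative solitary waves of the inviscid BBM equation. We know of no earlier instability result for shocks of \eqref{gbbm}.

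The paper is arranged as follows.

Section \ref{waves} establishes the properties of the profiles that we need.

Section \ref{stable} proves global stability, with no spectral hypothesis, when
\begin{equation}\label{good}
|\delta|\le \tfrac74,\qquad \mu^2<6\bigl(3-\sqrt{1+4|\delta|}\,\bigr).
\end{equation}
The data may be discontinuous and need no weight. For exponentially localized data the rate is exponential and the shift has an explicit limit. The same conclusions hold under the hypotheses of \cite{LS}.

Section \ref{unstable} contains the main result. There is an absolute constant $c_*>0$ such that the shock is unstable, and generic solutions do not tend to it, whenever
\begin{equation}\label{bad}
\frac{\varepsilon^2}{c_*\lambda a}\le |V|\le c_*a .
\end{equation}

Section \ref{super} draws the consequences for superposition, Section \ref{ex} gives examples, and Section \ref{disc} lists what remains open.

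\section{Travelling shock wave solutions}\label{waves}

Multiplying the integrated profile equation by $T'$ gives $\varepsilon\int T'^2=(H-h)^3/12$. Hence there is no shock with $H<h$, and we assume $H>h$. Put
\[
u=V-1+aU\bigl(a(x-Vt)/\varepsilon,\ a^2t/\varepsilon\bigr)
\]
and call the new variables $x,t$ again. Then \eqref{gbbm} becomes
\begin{equation}\label{norm}
AU_t+UU_x+\delta U_{xxx}=U_{xx},\qquad A=1-\mu\partial_x^2 .
\end{equation}
The reflection $U\mapsto-U(-x,t)$ reverses the sign of $\delta$, so in all proofs $\delta\ge0$. We write $\kappa=\delta/\mu=V/a$. The shock becomes the stationary solution $\phi$ given by
\begin{equation}\label{prof}
\delta\phi''-\phi'+\tfrac12(\phi^2-1)=0,\qquad \phi(\mp\infty)=\pm1 .
\end{equation}
By \cite{BS}, $\phi$ exists, is unique up to translation, satisfies $\phi>-1$, and approaches its limits exponentially with all derivatives. It decreases if $\delta\le1/4$. If $\delta>1/4$, it oscillates about $1$ near $-\infty$, and $\phi'<0$ from the last point where $\phi=1$ onwards.

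Put $P=-\phi'$, $p=1-\phi$, $g=1+\phi$ and $q=pg/2$. Then $\delta P'=P-q$, and
\begin{equation}\label{J}
J=\tfrac\delta2P^2+\tfrac12p^2-\tfrac16p^3\quad\text{satisfies}\quad J'=P^2,\quad J(-\infty)=0,\quad J(+\infty)=\tfrac23 .
\end{equation}
Unless stated otherwise, $\|\cdot\|$ is the norm of $L^2(\R)$.

\subsection{A Poincar\'e inequality}
As in \cite{KV}, we use the profile as a coordinate. As in \cite{CEKS,CES}, we treat the monotone front and the oscillating tail separately.

\begin{lemma}\label{poinc}
Let $0\le\delta\le7/4$, and let $r>0$ solve $\delta r^2+r=1$. For $v\in H^1$ and $\bar v=\frac12\int Pv$,
\[
r\int P(v-\bar v)^2\,dx\le\|v'\|^2 .
\]
\end{lemma}

\begin{proof}
If $\delta>1/4$, let $0$ be the last point where $\phi=1$, and put $I=(0,\infty)$, $P_0=P(0)$. Otherwise put $I=\R$, $P_0=0$. We first show that
\begin{equation}\label{lowP}
P\ge rq+\tfrac14P_0g^2\quad\text{on }I .
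\end{equation}
For $\delta=0$ this is an equality, so let $\delta>0$. The ratio $R=P/g$ tends to $r$ at $+\infty$, and
\[
\delta R'=\delta R^2+R-1+g/2,\qquad \delta R''=(1+2\delta R)R'-P/2 .
\]
If $R'\le0$ at a point of $I$, then $R'$ decreases strictly from there on, contrary to $R'\to0$. So $R'>0$, that is, $\log g$ is concave on $I$. Next, $\delta(rg-P)'=(rg-P)/r-g^2/2$, whence
\[
\frac{rg-P}{g^2}(x)=\frac1{2\delta}\int_0^\infty e^{-y/(r\delta)}\frac{g(x+y)^2}{g(x)^2}\,dy .
\]
By log-concavity this decreases on $I$. Its value at the left end is $(2r-P_0)/4$, which proves \eqref{lowP}.

Since $\int P=2>0$, the constant $c=\bar v$ minimizes $\int P(v-c)^2$. We may therefore subtract a constant to get $\int_IPv=0$, and estimate $\int Pv^2$. Use $g\in(0,2)$ as the variable on $I$. Then $\int v\,dg=0$, and Legendre's inequality gives $\int qv_g^2\,dg\ge\int v^2dg$. Also $2\int g^2v_g^2\,dg\ge(\int gv_g\,dg)^2$, and the last integral is $2v|_{x=0}$ if $\delta>1/4$. Thus
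\begin{equation}\label{front}
\int_Iv_x^2\,dx=\int_0^2Pv_g^2\,dg\ge r\int_IPv^2dx+\tfrac12P_0v(0)^2 .
\end{equation}
This settles the case $\delta\le1/4$.

Let $\delta>1/4$. By \eqref{J} and \eqref{lowP}, $\frac23\ge\frac\delta2P_0^2+\frac23r+\frac23P_0$. Hence
\[
\tfrac34\delta P_0^2+P_0\le1-r\le\tfrac1{12}\delta+\tfrac13 ,
\]
where the last inequality is equivalent to $(2r-1)^2(3r+1)\ge0$. So $P_0\le1/3$. For $x\le0$ we get $J\le7/72$, hence $p\le1/2$ and $p^2\le\frac43pq$.

From now on the integrals are over $x<0$. The identities
\[
pq=(\delta J-\delta pP+\tfrac12p^2)',\qquad J=\tfrac\delta2P^2+\tfrac13pq+\tfrac16p^2
\]
give
\[
\int pq=\tfrac12\delta^2P_0^2,\qquad
\int|x|pq=\tfrac56\delta\int pq+\bigl(\tfrac\delta6+\tfrac12\bigr)\int p^2 .
\]
Consequently
\[
A_0:=\int p^2\le\tfrac23\delta^2P_0^2,\qquad
A_1:=\int|x|p^2\le\tfrac23\delta^2P_0^2\bigl(\tfrac{19}{18}\delta+\tfrac23\bigr).
\]
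Integration by parts and the Cauchy--Schwarz inequality yield
\begin{align*}
r\int Pv^2&=-2rv(0)\int pv'+2r\iint_{x<y<0}p(x)v'(x)v'(y)\,dx\,dy\\
&\le\tfrac12P_0v(0)^2+\Bigl(\frac{2r^2A_0}{P_0}+r\sqrt{2A_1}\Bigr)\int v'^2 .
\end{align*}
As $r\delta\le(\sqrt8-1)/2<0.92$ and $P_0\le1/3$, the bracket is less than $0.38+0.57<1$. Combining this with \eqref{front} finishes the proof.
\end{proof}

\subsection{The oscillations under weak dissipation}
Let $\gamma=\delta^{-1/2}$ be small, and regard $g$ as a function of $s=-\gamma x$. Then
\begin{equation}\label{g}
g''+\gamma g'=g-\tfrac12g^2,\qquad g(-\infty)=0,\quad g(+\infty)=2 .
\end{equation}
The energy $E=\frac12(g^2-g'^2)-\frac16g^3=\frac23-J$ satisfies $E'=\gamma g'^2$ and grows from $0$ to $2/3$. In particular $\sqrt{2E}\le g<3$ and $|g'|<g$. Let $0=s_0<s_1<\cdots$ be the points of local maximum of $g$, and put $E_n=E(s_n)$, $L_n=s_{n+1}-s_n$.

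For $\gamma=0$ the differential equation has the solitary wave $3\operatorname{sech}^2(s/2)$, of energy $0$. It also has positive periodic solutions $g_E$ of energy $E\in(0,2/3]$; to $g_{2/3}\equiv2$ we assign the limiting period $2\pi$. The sign $\asymp$ means a two-sided bound with absolute constants.

\begin{lemma}\label{train}
There are absolute constants $E_*,c,C>0$ with the following properties for small $\gamma$.
\begin{enumerate}
\item[(a)] $g\le Ce^{s/2}$ for $s\le0$.
\item[(b)] As long as $E_n\le E_*$, we have $E_{n+1}-E_n\asymp\gamma$, $E_n\asymp(n+1)\gamma$, $L_n\ge3$, and
\[
e^{-L_n}\asymp E_n,\qquad g(s_n+t)\asymp e^{-t}+e^{t-L_n}\quad(0\le t\le L_n).
\]
The displayed relations also hold for $g_E$, $E\le E_*$, and its period.
\item[(c)] $E$ reaches a level $y\le E_*$ before $s=C\gamma^{-1}y\log(1/y)$.
\item[(d)] $|g-2|+|g'|\le Ce^{-c\gamma s}$ for $s\ge0$.
\end{enumerate}
\end{lemma}

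\begin{proof}
The ratio $R=g'/g\in(-1,1)$ obeys $R'=1-g/2-\gamma R-R^2$. So $R'\ge1/5$ wherever $g\le1$ and $|R|\le1/2$. Since $R(-\infty)$ is close to $1$, we have $R\ge1/2$ until $g$ first reaches $1$, and $E=O(\gamma)$ at that point.

An excursion into $\{g>1\}$ that starts with $E\le2E_*$ stays close to the solitary wave if $E_*$ and $\gamma$ are small, by continuous dependence. It has bounded length and exactly one maximum, and each of its two halves raises $E$ by an amount $\asymp\gamma$. This gives (a).

The excursion is followed by a bounded interval $I$ on which $g\le1$, with $g=1$ at both ends. There $R$ has a single zero $\bar s$, and $R\operatorname{sign}(s-\bar s)\ge1/2$ for $|s-\bar s|\ge5/2$. Hence $\int_Ig\le C$, and $E$ gains $O(\gamma)$ on $I$. Since $\int_IR=0$,
\[
\int_I(1-|R|)\le\int_I(1-R^2)=\int_I(R'+g/2)\le C .
\]
Thus $g\asymp g(\bar s)e^{|s-\bar s|}$ on $I$, where $g(\bar s)^2\asymp E(\bar s)$. This proves (b), also for $\gamma=0$. Summing $L_n\le\log\frac{C}{(n+1)\gamma}$ over the $O(y/\gamma)$ indices with $E_n\le y$ gives (c).

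By (c), $g\ge\sqrt{2E_*}$ for $s\ge C/\gamma$. The function
\[
Y=\tfrac23-E+\tfrac\gamma2(g-2)g'+\tfrac{\gamma^2}4(g-2)^2\asymp g'^2+(g-2)^2
\]
satisfies $Y'=-\frac\gamma2g'^2-\frac\gamma4g(g-2)^2\le-c\gamma Y$ there. This gives (d).
\end{proof}

The instability proof rests on the following exact solution.

\begin{lemma}\label{exact}
Let $b>0$ solve $b-1/b=\gamma$. Put $\beta=(b+\gamma)/2$, $f=g'+bg$ and $\psi_*=e^{\beta s}f$. Then
\[
f(s)=\frac12\int_s^\infty e^{(s-t)/b}g(t)^2dt>0,\qquad \psi_*''=(2+\beta^2-g)\psi_* .
\]
For $\gamma=0$, the functions $e^{\pm s/2}(g_E\pm g_E')$ solve $\psi''=(\frac94-g_E)\psi$.
\end{lemma}

\begin{proof}
By \eqref{g}, $f'=f/b-g^2/2$. As $f$ is bounded, the integral formula follows. Differentiating again and eliminating $g^2$ gives $f''+2\beta f'=(2-g)f$, which is the equation for $\psi_*$. For $\gamma=0$ apply the same computation to $g_E(\pm s)$.
\end{proof}

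\section{Stability of shock waves}\label{stable}

With $K=(2\sqrt\lambda)^{-1}e^{-|x|/\sqrt\lambda}$, equation \eqref{gbbm} reads
\begin{equation}\label{ode}
u_t=\tfrac\varepsilon\lambda(K*u-u)-K'*(u+\tfrac12u^2).
\end{equation}
This is an ordinary differential equation for $u-T_{H,h}$, with polynomial right side, in $L^\infty$, $L^1\cap L^\infty$, $L^2\cap L^\infty$ and $H^k$, $k\ge1$. Solutions are understood in this sense. They continue in each of these spaces as long as they stay bounded in $L^\infty$.

Put $\ell(v)=\int vA\phi'\,dx$. We call the shock \emph{coercive} if for some $\theta,M>0$
\begin{equation}\label{coer}
\|v'\|^2+\tfrac12\int\phi'v^2+M\ell(v)^2\ge\theta\|v'\|^2\qquad(v\in H^1).
\end{equation}
This is the inequality that Li and Stanislavova derive from their two hypotheses \cite[Proposition 3 and \S3.1]{LS}.

\begin{theorem}[Global stability]\label{thm1}
Every shock satisfying \eqref{good} is coercive. For a coercive shock and any $u_0$ with $u_0-T_{H,h}\in L^2\cap L^\infty$, the solution is global, and the following hold.
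\begin{enumerate}
\item[(i)] There is a function $X(t)$ with $\dot X\to0$ such that
\[
\|u(\cdot,t)-T_{H,h}(\cdot-Vt-X(t))\|_{L^2\cap L^\infty}\to0 .
\]
\item[(ii)] If $e^{k_0|x|}(u_0-T_{H,h})\in L^2$ for some $k_0>0$, then for some $c,C>0$
\[
\|u(\cdot,t)-T_{H,h}(\cdot-Vt-x_*)\|_{L^1\cap L^\infty}\le Ce^{-ct},
\]
where $x_*=(H-h)^{-1}\int(u_0-T_{H,h})\,dx$.
\end{enumerate}
\end{theorem}

\begin{proof}
\emph{Step 1: coercivity.} At the maximum of $P$ we have $P=q\le1/2$. Differentiate \eqref{prof}, multiply by $\phi''$ and use \eqref{J}. This gives
\[
\|\phi''\|^2=\tfrac12\int P^3\le\tfrac14\int P^2=\tfrac16 .
\]
Moreover $\bar v=\frac\mu2\int\phi''v'-\frac12\ell(v)$. By Lemma \ref{poinc}, for every $\theta>0$ there is $M$ with
\[
-\tfrac12\int\phi'v^2=\tfrac12\int P(v-\bar v)^2+\bar v^2
\le\Bigl(\frac1{2r}+\frac{\mu^2}{24}+\theta\Bigr)\|v'\|^2+M\ell(v)^2 .
\]
Condition \eqref{good} says that $\frac1{2r}+\frac{\mu^2}{24}<1$, so \eqref{coer} holds.

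\emph{Step 2: removing the rough part.} We work with \eqref{norm}; constants may depend on the data. Let $v_0=U(\cdot,0)-\phi$ and $\rho=e^{-t/\mu}v_0(x+\kappa t)$. The convolutions in \eqref{ode} map $L^2$ to $H^1$. Hence $W=U-\rho$ has $W-\phi$ and $W_t-\kappa W_x$ continuous in $t$ with values in $H^1$. Define
\[
w(x,t)=W(x+X(t),t)-\phi(x),\qquad \dot X=-(M+1)\ell(w),\quad X(0)=0 .
\]
Then $w(\cdot,0)=0$. Put $D=\partial_t-(\kappa+\dot X)\partial_x$. Since $\rho_t=\kappa\rho_x-\rho/\mu$, we find
\begin{equation}\label{w}
A\,Dw=w_{xx}-\bigl(\kappa w+\phi w+\tfrac12w^2\bigr)_x+\dot XA\phi'+F .
\end{equation}
Here $F=\rho/\mu-\partial_x[(\kappa+\phi+w+\rho/2)\rho]$, and $\rho$ is from now on evaluated at $x+X(t)$. Both $w$ and $Dw$ are continuous in $H^1$, which justifies the energy identities below.

Let $N=\|w\|^2+\mu\|w_x\|^2$ and $\mathcal D=\|w_x\|^2+\ell(w)^2$. Testing \eqref{w} with $w$ and using \eqref{coer},
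\begin{equation}\label{en}
\tfrac12\dot N=-\|w_x\|^2-\tfrac12\int\phi'w^2+\dot X\ell(w)+\langle F,w\rangle\le-c\mathcal D+\langle F,w\rangle .
\end{equation}
We have $|\langle F,w\rangle|\le Ce^{-t/\mu}(\sqrt N+N)$. So the solution is global, $N$ is bounded, and $\int_0^\infty\mathcal D\,dt<\infty$. By \eqref{w}, $Dw$ is bounded in $H^1$, so $\mathcal D$ is Lipschitz in $t$. Therefore $\mathcal D\to0$, $\dot X\to0$ and $\|w\|_\infty\to0$. Since $\int A\phi'=-2$, we also have
\begin{equation}\label{loc}
w(x,t)^2\le C(1+|x|)\mathcal D(t).
\end{equation}

\emph{Step 3: a weighted estimate.} As in \cite{KM}, a growing weight exploits the incoming characteristics. For small $k>0$ and $0<\zeta\le1$ put
\[
\Theta=\frac{\cosh kx}{1+\zeta\cosh kx},\qquad \Omega=\frac{\cosh kx}{(1+\zeta\cosh kx)^2}\le\Theta .
\]
Then $\Theta'=k\tanh(kx)\,\Omega$ and $|\Theta''|\le k^2\Omega$. Let $N_\Theta=\int\Theta(w^2+\mu w_x^2)$ and $Q=\int\Theta\rho^2$. No constant below depends on $\zeta$. Testing \eqref{w} with $\Theta w$ gives
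\begin{equation}\label{wid}
\begin{aligned}
\dot N_\Theta={}&-\int\bigl[2\Theta+\mu(\kappa+\dot X)\Theta'\bigr]w_x^2
+\int\bigl[\Theta'(\phi+\tfrac23w-\dot X)+\Theta''\bigr]w^2\\
&+2\mu\int(\Theta'w)_xDw-\int\Theta\phi'w^2+2\dot X\int\Theta wA\phi'+2\langle F,\Theta w\rangle .
\end{aligned}
\end{equation}
By \eqref{loc} and the decay of $\phi'$, the last three terms are at most $C(\mathcal D+\sqrt{QN_\Theta})$. The kernels of $A^{-1}$ and $A^{-1}\partial_x$ are $O(e^{-|x|/\sqrt\mu})$, so these operators are bounded on $L^2(\Theta\,dx)$, uniformly for small $k$. Thus \eqref{w} gives $\int\Theta(Dw)^2\le C(\int\Theta w_x^2+\mathcal D+Q)$. The third term of \eqref{wid} is then at most
\[
Ck^2\int\Omega w^2+Ck\Bigl(\int\Theta w_x^2+\mathcal D+Q\Bigr),
\]
with $C$ independent of $k$.

Take $t_0$ with $\|w\|_\infty+|\dot X|\le1/4$ for $t\ge t_0$. Then $\Theta'(\phi+\frac23w-\dot X)\le-k\Omega/2$ outside a bounded interval, and on that interval \eqref{loc} applies. Fixing $k$ small, we obtain for $t\ge t_0$
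\begin{equation}\label{west}
\dot N_\Theta+\int\Theta w_x^2+\frac k4\int\Omega w^2\le C\bigl(\mathcal D+Q+\sqrt{QN_\Theta}\bigr).
\end{equation}

\emph{Step 4: proof of (i).} Since $\zeta\Theta\le1$, \eqref{west} gives $\zeta\dot N_\Theta\le C(\mathcal D+e^{-t/\mu})$. The function $1-\zeta\Theta$ is integrable and $\|w\|_\infty\to0$. Hence for $t_1\ge t_0$
\[
\limsup_{t\to\infty}\|w\|^2\le\zeta N_\Theta(t_1)+C\int_{t_1}^\infty(\mathcal D+e^{-t/\mu})\,dt .
\]
Let $\zeta\to0$ and then $t_1\to\infty$. Together with the decay of $\rho$, this proves (i).

\emph{Step 5: proof of (ii).} As $\dot X$ is bounded, $Q\le Ce^{-t/\mu}$ for small $k$. By \eqref{wid}, $\dot N_\Theta\le C(1+N_\Theta)$, so $N_\Theta$ is bounded on finite time intervals uniformly in $\zeta$. We may therefore let $\zeta\to0$ in the integrated form of \eqref{west}, and then $\Omega=\Theta=\cosh kx$. Add a large multiple of \eqref{en} to absorb $C\mathcal D$. For $G=N_\Theta+C_1N$ this gives $\dot G+cG\le Ce^{-t/\mu}$.

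Hence $w$ decays exponentially in $L^1\cap H^1$, and $X$ converges exponentially to some $X_\infty$. The mass $\int(U-\phi)$ is conserved, so $\int v_0=2X_\infty$. In the original variables this is the formula for $x_*$.
\end{proof}

\section{Instability of shock waves}\label{unstable}

The linearization of \eqref{norm} at $\phi$ is
\[
v_t=\mathcal Lv,\qquad \mathcal Lv=A^{-1}\bigl(v_{xx}-\delta v_{xxx}-(\phi v)_x\bigr).
\]

\begin{theorem}[Linear instability]\label{thm2}
There is an absolute constant $c_*>0$ such that, under \eqref{bad}, the operator $\mathcal L$ has eigenvalues with positive real part and smooth, exponentially decaying eigenfunctions. Counted as zeros of the Evans function, with multiplicity, there are at least $c_*\sqrt{|\delta|}$ of them.
\end{theorem}

By Lemma \ref{train} the shock begins with a long train of nearly equal solitary waves. For small $\kappa$ these are, up to symmetry and scaling, the unstable waves of \cite{KN}. This alone proves nothing, because $\mathcal L$ is not normal and a disturbance might be carried off along the train. We shall show instead that the logarithm of the Evans function, suitably scaled, vanishes at one point to an order strictly between $2$ and $3$. A harmonic function cannot do this, so the Evans function must have zeros.

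\subsection{The Evans function}
The construction is the usual one, cf.\ \cite{PW}. Let $\gamma,\kappa>0$ be small. The function $v(x)=z'(-\gamma x)$ solves $\mathcal Lv=\sigma v$ if it decays exponentially and
\begin{equation}\label{z}
z'''+\nu z''+(g-1)z'=\omega z,\qquad \nu=\gamma(1+\mu\sigma),\quad\omega=\sigma/\gamma=\kappa(\nu-\gamma).
\end{equation}
We put $\nu=\sqrt{5+4\eta}$, where $\eta$ is complex and $|\eta|\le\eta_0$ for a small absolute constant $\eta_0$. Then $\Rea\sigma>0$. Write $Z=(z,z',z'')$.

At $-\infty$ the characteristic roots of \eqref{z} are close to $\frac{3-\sqrt5}2$, $0$ and $-\frac{3+\sqrt5}2$. Call the first one $r_1$; it has the largest real part. Volterra iteration and Lemma \ref{train}(a) give a solution, analytic in $\eta$, with
\begin{equation}\label{left}
|e^{-r_1s}Z(s)-(1,r_1,r_1^2)|\le Ce^{s/2}\qquad(s\le0).
\end{equation}

At $+\infty$ one root is $r_0=O(\kappa)$, and the others are close to $\frac{-\sqrt5\pm1}2$. Put
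\[
m=z''+(\nu+r_0)z'+(1+\nu r_0+r_0^2)z,\qquad\text{so that}\quad m'=r_0m+(2-g)z' .
\]
By Gronwall's inequality,
\[
|Z(s)|\le C|Z(S)|\exp\Bigl((s-S)\Rea r_0+C\int_S^s|g-2|\Bigr)\qquad(s\ge S).
\]
So $\Phi(\eta)=\lim_{s\to\infty}e^{-r_0s}m(s)$ exists and is analytic. By Lemma \ref{train}(d), for every $T>0$,
\begin{equation}\label{right}
|\Phi|\le C|Z(T/\gamma)|\exp\bigl(C(\kappa T+e^{-cT})/\gamma\bigr).
\end{equation}
By Levinson's theorem \cite[Ch.~3, \S8]{CL}, \eqref{z} has a basis of solutions asymptotic at $+\infty$ to the three exponentials. The coefficient of $e^{r_0s}$ in $z$ is a nonzero multiple of $\Phi$. Thus every zero of $\Phi$ gives an eigenvalue of the required kind.

\begin{lemma}\label{upper}
For all sufficiently small $\varrho>0$,
\[
\limsup_{(\gamma,\kappa)\to0}\ \sup_{|\eta|\le\varrho}\gamma\log|\Phi(\eta)|\le C\varrho^{5/2}\log(1/\varrho).
\]
\end{lemma}

\begin{proof}
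First take $g=g_E$ and $\omega=0$ in \eqref{z}, with $|\eta|\le\varrho$ and $\varrho^{5/2}\le E\le2/3$. Then $\psi=e^{\nu s/2}z'$ solves Hill's equation
\[
\psi''=(\tfrac94+\eta-g_E)\psi .
\]
Let $L$ be the period and $\Delta(\eta)$ the trace of the monodromy matrix. By Lemma \ref{exact}, the Floquet exponents at $\eta=0$ are $\pm1/2$, so $\Delta(0)=2\cosh(L/2)$.

Let $E\le E_*$. Lemma \ref{train}(b) gives $\int_0^Lg_E\le C$. By Gronwall's inequality, $|\Delta|\le Ce^{1.51L}$ on the disc of radius $0.03$. Since $|\eta|\le E^{2/5}\le Ce^{-0.4L}$, the Schwarz lemma gives
\[
|\Delta(\eta)|\le2\cosh(L/2)+C|\eta|e^{1.51L}\le Ce^{1.11L}.
\]
The multipliers have modulus at most $|\Delta|+1$. So the exponents have real part at most $1.115$ when $E$ is below some absolute constant. For $E$ above that constant the same holds by compactness, if $\varrho$ is small. On the other hand $\sqrt5/2>1.118$, so $\Rea\nu/2\ge1.117$ for small $\varrho$.

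Hence $(z',z'')$ decays exponentially. The decay is uniform, because the energy, the initial phase and $\eta$ range over a compact set. So all forward propagators for $Z$ in these periodic problems are bounded by a constant $C_\varrho\ge1$.

Return to the shock, and fix $\tau,T>0$. Consider an interval of length at most $\tau$ that starts where $E\ge\varrho^{5/2}$. By continuous dependence, the propagator of \eqref{z} over it has norm at most $2C_\varrho$ once $\gamma,\kappa$ are small, uniformly in the interval. Before $E$ reaches $\varrho^{5/2}$ we use \eqref{left}, the boundedness of the coefficients, and Lemma \ref{train}(c). Altogether
\[
|Z(T/\gamma)|\le C\exp\bigl(C\gamma^{-1}\varrho^{5/2}\log(1/\varrho)\bigr)\,(2C_\varrho)^{1+T/(\gamma\tau)} .
\]
Insert this in \eqref{right}. Let $(\gamma,\kappa)\to0$, then $\tau\to\infty$, and then $T\to\infty$.
\end{proof}

\begin{lemma}\label{lower}
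There is an absolute constant $c_1>0$ such that, for all sufficiently small real $\eta>0$,
\[
\liminf_{(\gamma,\kappa)\to0}\gamma\log|\Phi(\eta)|\ge c_1\eta^{8/3}.
\]
\end{lemma}

\begin{proof}
Now $\omega,r_0,r_1$ are positive. With the notation of Lemma \ref{exact}, write
\[
z'=e^{-\nu s/2}\psi_*y=e^{-ks}fy,\qquad k=\nu/2-\beta .
\]
Since $\frac{\sqrt5-1}2<\frac58$, we have $0<k\le5/8$ for small $\eta$ and $\gamma$. Equation \eqref{z} becomes
\begin{equation}\label{y}
(\psi_*^2y')'=\tilde\eta\,\psi_*^2y+\omega e^{\nu s/2}\psi_*z,\qquad\tilde\eta=\eta+\tfrac14-\beta^2 .
\end{equation}
For small $\gamma$ we have $\tilde\eta\ge\eta/2$.

At $-\infty$, $y'/y$ tends to $r_1+\nu/2-\sqrt{2+\beta^2}$. This is positive, because $(r_1+\nu/2)^2=\frac94+\eta+\omega/r_1$. So $z,y,y'$ are positive near $-\infty$. While they are positive, $z$, $y$ and $\psi_*^2y'$ increase. Hence they are positive everywhere. Applying \eqref{left} at a fixed large negative $s$ and using the monotonicity of $y$, we get $y(0)\ge c$.

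Let $E_n\le E_*$. Lemma \ref{train}(b) gives $\gamma L_n\le C$. Since $b=1+O(\gamma)$, the integral formula for $f$ gives
\[
f(s_n+t)\le C(e^{-2t}+e^{t-L_n})\quad(0\le t\le L_n),\qquad f(s_n+t)\asymp1\quad(0\le t\le1).
\]
As $2\beta=1+O(\gamma)$, it follows that
\begin{align*}
\psi_*^2(s_n+t)&\ge ce^{2\beta s_n}&&(0\le t\le1),\\
\psi_*^2(s_n+t)&\le Ce^{2\beta s_n-L_n}&&(L_n/3\le t\le L_n/3+1).
\end{align*}
Integrating \eqref{y} over the first interval gives $\psi_*^2y'\ge c\eta e^{2\beta s_n}y(s_n)$ for $s\ge s_n+1$. Integrating $y'$ over the second gives $y(s_{n+1})\ge c\eta e^{L_n}y(s_n)$. Therefore
\[
\frac{z'(s_{n+1})}{z'(s_n)}\ge c\eta e^{(1-k)L_n}\ge c\eta\bigl((n+1)\gamma\bigr)^{-3/8}.
\]
For a suitable $c_1$ this ratio is at least $e$ for all $n<n_1:=\lfloor c_1\eta^{8/3}/\gamma\rfloor$. If $\eta$ is small, then $E_{n_1}\le E_*$ and $s_{n_1}\le C/\gamma$. So $z'\ge ce^{n_1}$ on $[s_{n_1},s_{n_1}+1]$, and $z(T/\gamma)\ge ce^{n_1}$ for all $T$ above an absolute constant.

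For large $T$ and $s\ge T/\gamma$, Lemma \ref{train}(d) gives $z''/z'\ge-k+f'/f\ge-1$. Hence $m\ge z'+z$ and $m'\ge(r_0-|g-2|)m$. Consequently
\[
\Phi(\eta)\ge ce^{n_1}\exp\bigl(-C(\kappa T+e^{-cT})/\gamma\bigr).
\]
Let $(\gamma,\kappa)\to0$ and then $T\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
Choose $\eta_0$ so small that both lemmas apply. Condition \eqref{bad} says that $\gamma^2\le c_*$ and $\kappa\le c_*$. If the theorem fails, there are $(\gamma_j,\kappa_j)\to0$ such that $\Phi_j$ has $o(1/\gamma_j)$ zeros in the disc $|\eta|<\eta_0$.

The functions $\chi_j=\gamma_j\log|\Phi_j|$ are subharmonic. By Lemma \ref{upper} they are uniformly bounded above, and by Lemma \ref{lower} they do not tend to $-\infty$. By \cite[Theorem 4.1.9]{Hor}, such a sequence has a subsequence converging in $L^1_{\rm loc}$ to a subharmonic function $\chi$, with $\chi\ge\limsup\chi_j$ at every point. The mass of the Laplacian of $\chi_j$ is $2\pi\gamma_j$ times the number of zeros, and tends to $0$. So $\chi$ is harmonic. Near $0$ the two lemmas give
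\[
\chi(\eta)\le C|\eta|^{5/2}\log(1/|\eta|),\qquad \chi(\eta)\ge c_1\eta^{8/3}\quad\text{for }\eta>0 .
\]
Thus $\chi(0)=0$ and $\chi\not\equiv0$. The leading term $\Rea(\alpha\eta^n)$ of $\chi$ is positive on some ray, so the first bound forces $n\ge3$. Then $\chi=O(|\eta|^3)$, which contradicts the second bound.
\end{proof}

\subsection{Failure of convergence}
An unstable wave could still attract every solution after a long excursion. The next theorem excludes this. We give $H^\infty=\bigcap_kH^k$ its Fr\'echet topology.

\begin{theorem}[Generic non-convergence]\label{thm3}
Assume \eqref{bad}. There is $d>0$ such that, for each $k\in\{1,2,\dots,\infty\}$, the data whose solutions satisfy
\[
\limsup_{t\to\infty}\ \inf_{y\in\R}\|u(\cdot,t)-T_{H,h}(\cdot-y)\|_\infty\ge d
\]
form a residual, hence dense, subset of $T_{H,h}+H^k$.
\end{theorem}

All data in $T_{H,h}+H^\infty$ are admitted in \cite[Theorem 1]{Sam}. That theorem is therefore false, even if arbitrary time-dependent shifts are allowed.

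\begin{proof}
We combine the classical invariant cone argument with Baire's theorem. In this proof $\|v\|^2=\int(v^2+\mu v_x^2)$. For $v=U-\phi$ the energy identity gives $|\frac d{dt}\|v\|^2|\le C\|v\|^2$. So \eqref{norm} defines a group $S(t)$ of homeomorphisms of $\phi+H^k$. Put $\dist U=\inf_y\|U-\phi(\cdot-y)\|_\infty$ and
\[
\mathcal W=\{U\in\phi+H^k:\ \dist S(t)U\le d\ \text{ for all }t\ge0\}.
\]
This set is closed, and all data with $\limsup\dist S(t)U<d$ lie in $\bigcup_{n\in\mathbb N}S(-n)\mathcal W$. It suffices to show that $\mathcal W$ has empty interior for small $d$.

\emph{The cone.} On $H^1$, $\mathcal L$ is a bounded perturbation of $\kappa\partial_x$. The operator $v\mapsto\frac12A^{-1}(\phi'v)$ is compact, and adding it to $\mathcal L$ gives a dissipative generator. Hence $e^{\mathcal L}$ is a contraction plus a compact operator \cite[Proposition IV.2.12]{EN}. By Theorem \ref{thm2} its spectral radius exceeds $1$. So its spectrum of maximal modulus is isolated, with a real spectral projection $\Pi$ of finite rank. Since $\mathcal L\phi'=0$, we have $\Pi\phi'=0$. For a large integer $\tau$ and some $\Lambda\ge1$,
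\[
\|e^{\tau\mathcal L}\Pi v\|\ge(\Lambda+2)\|\Pi v\|,\qquad
\|e^{\tau\mathcal L}(1-\Pi)v\|\le\Lambda\|(1-\Pi)v\| .
\]
Let $\mathcal C=\{v:\|(1-\Pi)v\|\le\|\Pi v\|\}$. The translation $\mathcal T_yv=v(\cdot+y)$ is an isometry, and $\|\mathcal T_y\Pi-\Pi\mathcal T_y\|\to0$ as $y\to0$ because $\Pi$ has finite rank. Therefore every linear operator $B$ with $|y|+\|B-\mathcal T_ye^{\tau\mathcal L}\|$ small enough satisfies
\begin{equation}\label{cone}
B\mathcal C\subset\mathcal C,\qquad\|\Pi Bv\|\ge2\|\Pi v\|\quad(v\in\mathcal C).
\end{equation}

\emph{Separation.} Let $0<d\le d_1$ be small, and let $U_1,U_2$ be solutions starting in $\mathcal W$. Choose $y_n$ with $\|U_1(\cdot+y_n,n\tau)-\phi\|_\infty\le2d$, and put $w_n=(U_2-U_1)(\cdot+y_n,n\tau)$. The flow is locally Lipschitz in $L^\infty$, and $\|\phi(\cdot-y)-\phi\|_\infty\ge c\min(|y|,1)$. Hence $|y_{n+1}-y_n|\le Cd$. In the frame shifted by $y_n$, the difference $w=U_2-U_1$ solves
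\[
w_t=\mathcal Lw-A^{-1}\partial_x\bigl[(\tfrac12(U_1+U_2)-\phi)w\bigr].
\]
If $\|w_n\|\le d_1$, the last operator has norm $O(d_1)$ on $H^1$ for $n\tau\le t\le(n+1)\tau$. So $w_{n+1}=B_nw_n$, where $B_n$ satisfies \eqref{cone}.

Suppose that $w_0\in\mathcal C$ and $0<\|w_0\|\le d_1$. Then there is a first $n$ with $\|w_n\|>d_1$. For this $n$ we have $\|w_n\|\le Cd_1$ and $\|\Pi w_n\|\ge d_1/2$. Since $\dist U_2(n\tau)\le d$, we can write
\[
w_n=\phi(\cdot-y)-\phi+\tilde w,\qquad|y|+\|\tilde w\|\le Cd_1,\quad\|\tilde w\|_\infty\le4d .
\]
As $\Pi\phi'=0$, this gives $\|\Pi w_n\|\le Cd_1^2+\|\Pi\tilde w\|$. A sequence that is bounded in $H^1$ and tends to $0$ uniformly tends to $0$ weakly. So $\|\Pi\tilde w\|\to0$ as $d\to0$, uniformly over such $\tilde w$. Choosing first $d_1$ and then $d$ small, we reach a contradiction.

The cone $\mathcal C$ has nonempty interior in $H^1$, so it contains a nonzero $v\in H^\infty$. We have shown that $U_1(\cdot,0)+\zeta v(\cdot-y_0)\notin\mathcal W$ for all small $\zeta\ne0$. Thus $\mathcal W$ has empty interior.
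\end{proof}

\section{Superposition of shocks}\label{super}

Call a bounded measurable function $f$ a \emph{front} if it tends exponentially to different limits $H$ at $-\infty$ and $h$ at $+\infty$. Its \emph{centre} is the position of the step from $H$ to $h$ for which $\int(f-\text{step})\,dx=0$. Steps of either sign are fronts, and so are shock profiles of any medium. We normalize $T_{H,h}$ to have centre $0$.

\begin{corollary}[Superposition rule with position]\label{cor1}
Let $f_1,\dots,f_n$ be fronts with limits $(H_i,h_i)$ and centres $x_i$, and put $V_i=1+(H_i+h_i)/2$. Suppose that $H=\sum H_i$ and $h=\sum h_i$ satisfy $H>h$ and \eqref{good}. Then the solution with $u_0=\sum f_i$ tends uniformly, at an exponential rate, to $T_{H,h}(x-Vt-x_*)$, where
\[
V=\sum V_i-(n-1),\qquad x_*=\frac{\sum(H_i-h_i)x_i}{\sum(H_i-h_i)} .
\]
\end{corollary}

\begin{proof}
Theorem \ref{thm1}(ii) applies, and $\int(u_0-T_{H,h})\,dx=\sum(H_i-h_i)x_i$.
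\end{proof}

For $n=2$ the formula for $V$ is that of \cite{Sam}.

\begin{corollary}[Failure of the rule]\label{cor2}
Let $u_0$ be a finite sum of shock profiles whose total boundary values $H,h$ satisfy \eqref{bad}. Then every $H^\infty$ neighbourhood of $u_0$ contains data whose solutions do not approach the translates of $T_{H,h}$ uniformly.
\end{corollary}

\begin{proof}
We have $u_0-T_{H,h}\in H^\infty$, so Theorem \ref{thm3} applies.
\end{proof}

\section{Examples}\label{ex}

The first two examples give exact answers for configurations simulated in \cite{Sam}.

\begin{example}[Two steps]
In \cite[Example 2]{Sam}, $\varepsilon=1$ and $\lambda=0.5$. A step from $2.1$ to $-1.1$ at $x=0$ is added to a step from $0.54$ to $2.46$ at $x=6$. Here $\delta=0.96$ and $\mu=0.2048$, so \eqref{good} holds. The discontinuous solution tends exponentially to the oscillatory shock $T_{2.64,\,1.36}(x-3t+9)$.
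\end{example}

\begin{example}[A collision that stops]
In \cite[Example 5]{Sam}, $\varepsilon=1$ and $\lambda=0.1$. The summands are the explicit profiles
\[
V_i-1-\frac{3\varepsilon^2}{25\lambda V_i}\bigl(\tanh^2\xi+2\tanh\xi-1\bigr),\qquad\xi=\frac{\varepsilon(x+s_i)}{10\lambda V_i},
\]
with $(V_i,s_i)=(2,10)$ and $(-1,-10)$. Their jumps are $2.4$ and $4.8$. Their centres $5\lambda V_i/\varepsilon-s_i$ are $-9$ and $9.5$. As $\delta=0$ and $\mu=1.296$, the solution tends to $-1-3.6\tanh\bigl(1.8(x-\frac{10}3)\bigr)$.

Examples 3 and 4 of \cite{Sam} also satisfy \eqref{good}. Example 1, with $\delta=3.84$, does not.
\end{example}

\begin{example}[Unstable shocks in every medium]
Fix any $\varepsilon,\lambda>0$. The shock $T_{H,-H}$ has $V=1$ and $a=H$, so it satisfies \eqref{bad} for all large $H$. Likewise, the sum of two stationary monotone shocks $-1-a_i\tanh(a_ix/2\varepsilon)$ has $V=-1$ and $a=a_1+a_2$. Corollary \ref{cor2} applies to it when $a_1+a_2$ is large.
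\end{example}

\section{Discussion}\label{disc}

Whether the shock with given boundary values attracts the solutions of gBBM depends on those values. In the region \eqref{good} it attracts all bounded square integrable perturbations, and the superposition rule holds with a rate and a position. In the region \eqref{bad} it fails to attract a generic solution. This happens for every fixed $H,h,\lambda$ with $0<|V|\le c_*a$ once $\varepsilon$ is small, and the number of unstable eigenvalues is then at least of order $1/\varepsilon$.

Several questions remain open. The constant $c_*$ comes from compactness and is not explicit. The region \eqref{good} is smaller than the region of coercivity found numerically in \cite{LS}, and we do not locate the boundary of stability. Theorem \ref{thm1} does not cover perturbations that tend to zero too slowly to be square integrable. Finally, we do not know what generic solutions do for large times under \eqref{bad}.

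\end{document}
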